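\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\title[Representations of easy quantum groups]{On the representations of easy quantum groups: a short proof of the Freslon--Weber theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Span}{Span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Proj}{\operatorname{Proj}_{\CC}}
\newcommand{\Sym}{\operatorname{Sym}_{\CC}}
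\newcommand{\Iso}{\operatorname{Iso}_{\CC}}
\newcommand{\idp}{{\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
A. Freslon and M. Weber attached to every projective partition a representation of the corresponding easy quantum group, and described the equivalences, the decomposition and the tensor products of these representations. We give a short proof of their three main theorems, based on the identity $rr^{*}r=r$ and on one rotation. One clause of their theorem on tensor products has to be amended: some of the predicted summands may vanish, as we show for the group $O_{2}$. We prove that none vanishes when the partition maps are linearly independent, when $N$ is large, or when the quantum group is free and $N\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

R. Brauer showed in \cite{Br} that the intertwiners between tensor powers of the defining representation of $O_{N}$ are spanned by pairings. The irreducible representations can then be found, as in H. Weyl's book \cite{We}, among the \emph{traceless tensors}: on these, every pairing acts either by zero or as a permutation. In \cite{BS}, T. Banica and R. Speicher replaced pairings by an arbitrary \emph{category of partitions} $\CC$. Through the duality theorem of S.L. Woronowicz \cite{Wo2}, such a category and an integer $N$ define an \emph{easy quantum group} $\G$ with a fundamental representation $u$ on $\C^{N}$.

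The general representation theory of these objects is due to A. Freslon and M. Weber \cite{FW}. They attach a representation $u_{p}$ to each \emph{projective} partition $p\in\CC$, and their main result consists of three statements \cite[Thms 4.18, 4.24 and 4.27]{FW}:
\begin{itemize}
\item Unitary equivalence of the $u_{p}$ is governed by an equivalence relation on partitions.
\item Each $u_{p}$ splits according to the representations of a finite group $\Sym(p)$. This yields all irreducible representations of $\G$ and a decomposition of $u^{\otimes k}$.
\item The product $u_{p}\otimes u_{q}$ is a sum of representations $v_{m}$, indexed by the partitions $m\in\CC$ which are obtained by \emph{mixing} $p$ and $q$.
\end{itemize}
We prove them below, for every $\CC$ and every $N$, as Theorems \ref{ThmEquivalence}, \ref{ThmDecomposition} and \ref{ThmFusion}. No result of \cite{FW} is used.

We depart from the original statements at one point. According to \cite[Thm 4.27]{FW}, if all the $u_{m}$ are irreducible, then each $v_{m}$ is equivalent to $u_{m}$. \emph{This clause is false as stated}: Proposition \ref{PropCounterexample} is a counterexample. The correct conclusion is that $v_{m}$ is equivalent to $u_{m}$ \emph{or zero}. We rule out the second possibility, and so obtain the original conclusion, in three situations:
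\begin{itemize}
\item The maps associated to partitions are linearly independent (Proposition \ref{PropIndependent}).
\item The category is noncrossing and $N\geq 4$ (Proposition \ref{PropFree}). This is the case in which \cite[Sec 5]{FW} applies the theorem.
\item The integer $N$ exceeds the number of through-blocks of $p\otimes q$ (Proposition \ref{PropLarge}).
\end{itemize}
We do not determine which $v_{m}$ vanish in the remaining cases.

The proof in \cite{FW} factors each partition into three pieces, keeps track of loops and through-blocks under composition, and expands a supremum of projections in terms of partitions with fewer through-blocks. The results were carried over to coloured partitions in \cite{Fr1} and \cite{Fr2}, and the book \cite{Fr3} gives an account of the subject. J. Flake and L. Maa\ss{}en \cite{FM} extended the parametrization to interpolation categories, using filtrations of the endomorphism algebras. Our proof of the three theorems needs no factorization, counting or filtration. It rests on two observations:
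\begin{itemize}
\item The space $\Hom(u_{p},u_{q})$ is spanned by the partitions $r$ with $r^{*}r=p$ and $rr^{*}=q$, and these act unitarily (Proposition \ref{PropHom}). This takes a few lines once the space of $u_{p}$ is treated as a joint kernel, like Weyl's traceless tensors. It gives the first two theorems.
\item Every projective partition is dominated by a smallest tensor product, whose factors can be read off from rotations (Lemma \ref{LemHalves}). This gives the third one.
\end{itemize}
In the free case, six vectors of $\C^{4}$ also take the place of W.T. Tutte's determinant formula, on which \cite[Lem 4.16]{FW} relies.

Several ingredients are borrowed. The objects under study are those of \cite{FW}. So are the compression $s\mapsto qsp$ and the idea of extracting the two halves of a partition by category operations \cite[Lem 2.27]{FW}. The identity $rr^{*}r=r$ appears in \cite[Lem 2.11]{FW} and is well known in semigroup theory, where it defines the regular $*$-semigroups of T.E. Nordahl and H.E. Scheiblich \cite{NS}. Viewing $r$ as an arrow from $r^{*}r$ to $rr^{*}$ is the basis of the work of J. East and P.A. Azeef Muhammed \cite{EM}. Finally, Theorem \ref{ThmDecomposition} follows the pattern of the Clifford--Munn--Ponizovskii theory of finite monoids (see \cite{St}).

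The paper is arranged as follows. Section \ref{SecPartitions} contains the combinatorics, and Section \ref{SecQuantum} lists the standard facts on quantum groups that we use. The three theorems are proved in Section \ref{SecRepresentations}. Section \ref{SecSpecial} is concerned with the vanishing of $v_{m}$: it treats $O_{2}$, free quantum groups and large $N$.

\section{Partitions and their linear maps}\label{SecPartitions}

\subsection{Basic notions}

Let $P(a,b)$ be the set of partitions of $a$ upper points $1,\dots,a$ and $b$ lower points $1',\dots,b'$. A block meeting both rows is a \emph{through-block}, and $t(r)$ is the number of through-blocks of $r$. There are four operations:
\begin{itemize}
\item The \emph{tensor product} $r\otimes s$ places $s$ to the right of $r$.
\item The \emph{composition} $sr$ places $r$ on top of $s$, joins the blocks which meet in the middle row and erases that row. It is associative.
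\item The \emph{involution} $r\mapsto r^{*}$ exchanges the two rows, so that $(sr)^{*}=r^{*}s^{*}$.
\item A \emph{rotation} moves a point from one end of a row to the same end of the other row, and leaves it in its block.
\end{itemize}
A \emph{category of partitions} is a family of sets $\CC(a,b)\subset P(a,b)$ which is closed under these operations and contains the identity partition $\idp=\{\{1,1'\}\}$. We fix such a category $\CC$.

\subsection{Projective partitions}

\begin{de}
A partition $p$ is \emph{projective} if $p=p^{*}=pp$. The projective elements of $\CC(k,k)$ form the set $\Proj(k)$. For projective partitions $l,p\in P(k,k)$, we write $l\preceq p$ if $lp=l$ (equivalently $pl=l$), and $l\prec p$ if in addition $l\neq p$. For projective $p,q\in\CC$, we put
\begin{equation*}
\Iso(p,q)=\{r\in\CC \mid r^{*}r=p \text{ and } rr^{*}=q\}
\end{equation*}
and write $p\sim q$ if this set is not empty.
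\end{de}

The relation $\preceq$ is a partial order. To picture projective partitions, call \emph{marked partition} a partition of $\{1,\dots,k\}$ in which some blocks are marked. Its \emph{double} is the element of $P(k,k)$ having one block $B\cup B'$ for each marked block $B$, and two blocks $B$ and $B'$ for each unmarked one. Any partition $r$ induces a marked partition on each of its rows, the marked blocks being those which come from through-blocks. We call these the \emph{top} and the \emph{bottom} of $r$.

\begin{lem}\label{LemRegular}
For every partition $r$, the partition $r^{*}r$ is the double of the top of $r$, and $rr^{*}r=r$. Consequently $r^{*}r$ is projective, and the projective partitions are exactly the doubles.
\end{lem}

\begin{proof}
In $r^{*}r$, each block of $r$ which meets the lower row is joined to its own mirror image and to nothing else. This is the first claim. Now place this double on top of $r$. If $B$ is marked, then $B\cup B'$ prolongs the through-block of $r$ containing $B$. If $B$ is unmarked, then $B'$ is erased together with the block $B$ of $r$, and the block $B$ of the double takes its place. Thus $r(r^{*}r)=r$, and it follows that $r^{*}r$ is projective. Lastly, being projective and being a double are now both equivalent to $p=p^{*}p$.
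\end{proof}

From now on we identify a projective partition with its top, and speak of its marked and unmarked blocks. By the lemma, $\Iso(p,q)$ consists of the elements of $\CC$ with top $p$ and bottom $q$. In particular, $p\sim q$ implies $t(p)=t(q)$.

For a permutation $\sigma$ of the marked blocks of $p$, let $p_{\sigma}$ be obtained from $p$ by replacing each through-block $B\cup B'$ with $B\cup\sigma(B)'$. Since $p_{\sigma}p_{\tau}=p_{\sigma\tau}$, the permutations with $p_{\sigma}\in\CC$ form a group, the \emph{symmetry group} $\Sym(p)$. The description above gives
\begin{equation}\label{EqSym}
\Iso(p,p)=\{p_{\sigma} \mid \sigma\in\Sym(p)\}.
\end{equation}

\subsection{Partitions dominated by a tensor product}

\begin{de}
Let $p\in\Proj(a)$ and $q\in\Proj(b)$.
\begin{enumerate}
\item The set $X_{\CC}(p,q)$ consists of the $m\in\Proj(a+b)$ such that $m\preceq p\otimes q$, but $m\not\preceq l\otimes q$ for all $l\prec p$ in $\CC$, and $m\not\preceq p\otimes l$ for all $l\prec q$ in $\CC$.
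\item To \emph{mix} $p$ and $q$, choose in $p\otimes q$ some disjoint pairs, each made of a marked block of $p$ and a marked block of $q$. Replace each pair by its \emph{union}, which may be marked or not. The resulting projective partitions form the set $Y(p,q)$.
\end{enumerate}
\end{de}

The elements of $Y(p,q)$ are written $p\ast_{h}q$ in \cite{FW}. There, the \emph{mixing partition} $h$ records an unmarked union by two blocks $\{i,j\}$, $\{i',j'\}$ and a marked one by a block $\{i,j,i',j'\}$.

Let $m\in P(a+b,a+b)$ be projective. Rotate its last $b$ upper points to the lower row to get $s\in P(a,a+2b)$, and put $m_{L}=s^{*}s$. Rotating the first $a$ upper points instead defines $m_{R}$. Both are projective, and they lie in $\CC$ if $m$ does. By Lemma \ref{LemRegular}, they are obtained from $m$ by the following rule:
\begin{itemize}
\item A block contained in the first $a$ points, or in the last $b$ points, is kept with its marking.
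\item Any other block is cut into a marked block of $m_{L}$ and a marked block of $m_{R}$.
\end{itemize}

\begin{lem}\label{LemHalves}
For all projective $p\in P(a,a)$ and $q\in P(b,b)$, we have $m\preceq p\otimes q$ if and only if $m_{L}\preceq p$ and $m_{R}\preceq q$.
\end{lem}

\begin{proof}
The rotation which turns $m$ into $s$ turns $m(p\otimes\idp^{\otimes b})$ into $sp$. Using $ss^{*}s=s$, we get
\begin{equation*}
m(p\otimes\idp^{\otimes b})=m \iff sp=s \iff s^{*}sp=s^{*}s \iff m_{L}\preceq p.
\end{equation*}
In the same way, $m(\idp^{\otimes a}\otimes q)=m$ if and only if $m_{R}\preceq q$. As $p\otimes q$ is the product of the commuting idempotents $p\otimes\idp^{\otimes b}$ and $\idp^{\otimes a}\otimes q$, it fixes $m$ if and only if both of them do.
\end{proof}

\begin{prop}\label{PropMixing}
For all $p\in\Proj(a)$ and $q\in\Proj(b)$, we have $X_{\CC}(p,q)=Y(p,q)\cap\CC$.
\end{prop}

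\begin{proof}
Let $m\in\Proj(a+b)$. Since $m_{L},m_{R}\in\CC$, Lemma \ref{LemHalves} shows that $m\in X_{\CC}(p,q)$ if and only if $m_{L}=p$ and $m_{R}=q$. By the cutting rule, these equalities say that $m\in Y(p,q)$.
\end{proof}

\subsection{Linear maps}

Fix $N\geq 1$ and let $e_{1},\dots,e_{N}$ be the standard basis of $\C^{N}$. For $r\in P(a,b)$, define $\mathring{T}_{r}:(\C^{N})^{\otimes a}\to(\C^{N})^{\otimes b}$ as follows. Its matrix entries are indexed by the labellings of the $a+b$ points by $\{1,\dots,N\}$. An entry is $1$ if the labelling is constant on each block of $r$, and $0$ otherwise. By \cite[Prop 1.9]{BS}, the assignment $r\mapsto\mathring{T}_{r}$ preserves tensor products and involutions, and preserves compositions up to a power of $N$. Hence the maps $T_{r}=\mathring{T}_{r}/\|\mathring{T}_{r}\|$ satisfy
\begin{equation*}
T_{r}\otimes T_{s}=T_{r\otimes s},\qquad T_{r}^{*}=T_{r^{*}},\qquad T_{s}T_{r}\in\mathbb{R}_{>0}\,T_{sr}.
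\end{equation*}
Comparing norms gives $T_{r}^{*}T_{r}=T_{r^{*}r}$. For projective $p$, the map $T_{p}=T_{p}^{*}T_{p}$ is therefore an orthogonal projection, as in the normalization of \cite{FW}. We call its range $E_{p}$, and note that $l\preceq p$ implies $E_{l}\subset E_{p}$. By Lemma \ref{LemRegular}, every $T_{r}$ is a partial isometry from $E_{r^{*}r}$ onto $E_{rr^{*}}$.

\section{Easy quantum groups}\label{SecQuantum}

The \emph{easy quantum group} associated to $\CC$ and $N$ (see \cite{BS} and \cite{Wo2}) is the orthogonal compact matrix quantum group $\G$ whose fundamental representation $u$ on $\C^{N}$ satisfies
\begin{equation}\label{EqEasy}
\Hom(u^{\otimes a},u^{\otimes b})=\Span\{T_{r} \mid r\in\CC(a,b)\}\qquad\text{for all } a,b\geq 0.
\end{equation}
All our representations are unitary and finite-dimensional. Besides \eqref{EqEasy}, we need only the following basic facts \cite{Wo1}:
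\begin{itemize}
\item Subrepresentations correspond to \emph{invariant subspaces}, i.e. subspaces whose orthogonal projection is an intertwiner. The irreducible ones correspond to minimal (non-zero) projections. Invariance is preserved by sums, orthogonal complements and intertwiners.
\item Schur's lemma holds, and representations related by an invertible intertwiner are unitarily equivalent. We denote this by $\simeq$.
\item Each irreducible representation occurs in some $u^{\otimes k}$.
\end{itemize}

\section{Representations attached to projective partitions}\label{SecRepresentations}

In this section $\CC$ and $N$ are arbitrary, and all partitions belong to $\CC$.

\subsection{Subrepresentations and their intertwiners}

\begin{de}
For $p\in\Proj(k)$, let $u_{p}$ be the subrepresentation of $u^{\otimes k}$ on the space
\begin{equation*}
K_{p}=E_{p}\ominus\sum_{l\prec p}E_{l}=\{\xi\in E_{p} \mid T_{l}\xi=0 \text{ for all } l\prec p\}.
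\end{equation*}
The orthogonal projection onto $K_{p}$ is $P_{p}=T_{p}-\bigvee_{l\prec p}T_{l}$.
\end{de}

Induction on the finite ordered set $\Proj(k)$ gives
\begin{equation}\label{EqSum}
E_{p}=\sum_{l\preceq p}K_{l}.
\end{equation}
The next statement is the heart of the proof.

\begin{prop}\label{PropHom}
Let $p$ and $q$ be projective. For each $r\in\Iso(p,q)$, the map $T_{r}$ restricts to a unitary $U_{r}:K_{p}\to K_{q}$. These unitaries span $\Hom(u_{p},u_{q})$.
\end{prop}

\begin{proof}
We start from the following remark, valid for any projective $p$:
\begin{equation}\label{EqKey}
\text{if } sp=s \text{ and } T_{s}K_{p}\neq 0, \text{ then } s^{*}s=p.
\end{equation}
Indeed, $s^{*}s$ is projective, $s^{*}s\preceq p$, and $T_{s^{*}s}=T_{s}^{*}T_{s}$ does not vanish on $K_{p}$.

Let $r\in\Iso(p,q)$. Then $rp=r$, and $T_{r}$ is a unitary from $E_{p}$ onto $E_{q}$ with inverse $T_{r^{*}}$. Suppose that $l\preceq q$ and $T_{l}T_{r}K_{p}\neq 0$. Applying \eqref{EqKey} to $s=lr$ gives $r^{*}lr=p$, whence
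\begin{equation*}
l=qlq=r(r^{*}lr)r^{*}=rpr^{*}=q.
\end{equation*}
This proves $T_{r}K_{p}\subset K_{q}$. By symmetry $T_{r^{*}}K_{q}\subset K_{p}$, and the first claim follows.

By \eqref{EqEasy}, an element of $\Hom(u_{p},u_{q})$, extended by zero, is a linear combination of maps $P_{q}T_{s}P_{p}$. Since $P_{q}=P_{q}T_{q}$ and $P_{p}=T_{p}P_{p}$, such a map is a multiple of $P_{q}T_{r}P_{p}$ with $r=qsp$. If it is not zero, then $T_{r}K_{p}\neq 0$ and, taking adjoints, $T_{r^{*}}K_{q}\neq 0$. Now \eqref{EqKey} gives $r^{*}r=p$ and $rr^{*}=q$.
\end{proof}

\subsection{Unitary equivalence}

\begin{thm}\label{ThmEquivalence}
For projective $p,q\in\CC$, we have $u_{p}\simeq u_{q}$ exactly when $p\sim q$ or both representations are zero.
\end{thm}

\begin{proof}
By Proposition \ref{PropHom}, there is a unitary intertwiner if $p\sim q$, and there is no non-zero intertwiner otherwise.
\end{proof}

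\subsection{Decomposition of the tensor powers}

The unitaries $U_{p_{\sigma}}U_{p_{\tau}}$ and $U_{p_{\sigma\tau}}$ are positive multiples of each other, hence equal. Thus $\sigma\mapsto U_{p_{\sigma}}$ is a unitary representation of the finite group $\Sym(p)$ on $K_{p}$. Write its isotypic decomposition as
\begin{equation*}
K_{p}=\bigoplus_{\alpha\in\Irr(\Sym(p))}V_{\alpha}\otimes M_{\alpha},
\end{equation*}
where $V_{\alpha}$ is the space of $\alpha$ and the multiplicity space $M_{\alpha}$ may be zero. The group spans the algebra $\bigoplus_{\alpha}\End(V_{\alpha})\otimes 1$. By \eqref{EqSym} and Proposition \ref{PropHom}, this algebra is $\Hom(u_{p},u_{p})$. So for a unit vector $v\in V_{\alpha}$, the space $v\otimes M_{\alpha}$ carries a subrepresentation $u_{p}(\alpha)$ of $u_{p}$, which is irreducible or zero and does not depend on $v$ up to equivalence.

\begin{thm}\label{ThmDecomposition}
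Up to equivalence, the irreducible representations of $\G$ are the non-zero $u_{p}(\alpha)$, with $p\in\CC$ projective and $\alpha\in\Irr(\Sym(p))$. For each $k$, one can choose integers $0\leq\nu_{p}(\alpha)\leq\dim(\alpha)$ so that
\begin{equation*}
u^{\otimes k}\simeq\bigoplus_{p\in\Proj(k)}\ \bigoplus_{\alpha\in\Irr(\Sym(p))}\nu_{p}(\alpha)\,u_{p}(\alpha).
\end{equation*}
\end{thm}

\begin{proof}
By \eqref{EqSum} applied to $\idp^{\otimes k}$, the space $(\C^{N})^{\otimes k}$ is the sum of the $K_{p}$ for $p\in\Proj(k)$. It is therefore spanned by a family of irreducible subspaces consisting of $\dim(\alpha)$ copies of each non-zero $u_{p}(\alpha)$. Take a maximal subfamily whose sum is direct. By maximality, this sum meets every member of the family non-trivially, and so contains it. This proves the formula. The first claim follows because each irreducible representation occurs in some $u^{\otimes k}$.
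\end{proof}

\subsection{Fusion rules}

Let $p\in\Proj(a)$ and $q\in\Proj(b)$. For $m\in X_{\CC}(p,q)$, let $v_{m}$ be the subrepresentation of $u_{p}\otimes u_{q}$ on the space $(P_{p}\otimes P_{q})K_{m}$.

\begin{thm}\label{ThmFusion}
We have $X_{\CC}(p,q)=Y(p,q)\cap\CC$ and, as a sum of invariant subspaces,
\begin{equation*}
u_{p}\otimes u_{q}=\sum_{m\in X_{\CC}(p,q)}v_{m}.
\end{equation*}
Each $v_{m}$ is equivalent to a subrepresentation of $u_{m}$. In particular, if $P_{m}$ is minimal, then $v_{m}\simeq u_{m}$ or $v_{m}=0$.
\end{thm}

\begin{proof}
The first equality is Proposition \ref{PropMixing}. The intertwiner $Q=P_{p}\otimes P_{q}$ maps $E_{p\otimes q}=E_{p}\otimes E_{q}$ onto $K_{p}\otimes K_{q}$, so \eqref{EqSum} yields
\begin{equation*}
K_{p}\otimes K_{q}=\sum_{m\preceq p\otimes q}QK_{m}.
\end{equation*}
If such an $m$ is not in $X_{\CC}(p,q)$, then $K_{m}$ lies in some $E_{l}\otimes E_{q}$ with $l\prec p$, or in some $E_{p}\otimes E_{l}$ with $l\prec q$. In both cases $QK_{m}=0$. Finally, $Q$ restricts to an invertible intertwiner from $K_{m}\ominus(K_{m}\cap\ker Q)$ onto $QK_{m}$.
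\end{proof}

It is asserted in \cite{FW}, just before Theorem 4.27, that $(P_{p}\otimes P_{q})P_{m}\neq 0$ for all $m\in X_{\CC}(p,q)$. This can fail, because a subspace may lie in a sum of subspaces without lying in any one of them. It does hold under linear independence.

\begin{prop}\label{PropIndependent}
If the maps $T_{r}$ for $r\in\CC(a+b,a+b)$ are linearly independent, then $v_{m}\neq 0$ for all $m\in X_{\CC}(p,q)$.
\end{prop}

\begin{proof}
Let $S$ be the sum of the projections $T_{n}$ over all $n\in\Proj(a+b)$ with $m\not\preceq n$. Its range $F$ is the sum of the corresponding spaces $E_{n}$. Thus $F$ contains $E_{m}\ominus K_{m}$, and it contains
\begin{equation*}
E_{p\otimes q}\ominus(K_{p}\otimes K_{q})=\sum_{l\prec p}E_{l\otimes q}+\sum_{l\prec q}E_{p\otimes l}.
\end{equation*}
If $v_{m}=0$, then $K_{m}$ lies in the latter space, so $E_{m}\subset F$. The projection onto $F$ has the form $SA$ with $A$ a polynomial in $S$. Hence $T_{m}=SAT_{m}$ is a linear combination of maps $T_{nr}$ with $m\not\preceq n$. By independence, $m=nr$ for one of them. But then $nm=m$, a contradiction.
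\end{proof}

\section{Special cases}\label{SecSpecial}

We first show that the alternative $v_{m}=0$ cannot be removed from Theorem \ref{ThmFusion}, whatever definition of $v_{m}$ is chosen. We then exclude it in two cases by writing down explicit vectors.

\subsection{The orthogonal group}

\begin{prop}\label{PropCounterexample}
Let $\CC$ be the category of all pair partitions and let $N=2$, so that $\G=O_{2}$. Take $p=\idp^{\otimes 3}$ and $q=\idp^{\otimes 4}$. Then $P_{m}$ is minimal for every $m\in X_{\CC}(p,q)$, but some of these $u_{m}$ do not occur in $u_{p}\otimes u_{q}$.
\end{prop}

\begin{proof}
The space of $u_{\idp^{\otimes k}}$ consists of the tensors killed by the contraction of any two factors with the standard bilinear form. The vectors $\epsilon_{\pm}=e_{1}\pm\mathrm{i}e_{2}$ satisfy $\epsilon_{+}\cdot\epsilon_{+}=\epsilon_{-}\cdot\epsilon_{-}=0$ and $\epsilon_{+}\cdot\epsilon_{-}=2$. Expand a tensor in this basis, with coefficients indexed by words in $+$ and $-$. The condition is then that the coefficient changes sign whenever a $+$ and a $-$ are exchanged.

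A non-constant word of length $k\geq 3$ has three positions which do not all carry the same letter. The three arrangements of these letters differ pairwise by such an exchange, so their coefficients are pairwise opposite, hence zero. For $k=1$ and for $k\geq 3$, the space is thus spanned by $\epsilon_{+}^{\otimes k}$ and $\epsilon_{-}^{\otimes k}$. Permutations act trivially on it, so it is irreducible by Proposition \ref{PropHom}.

By Proposition \ref{PropMixing}, the values of $t(m)$ on $X_{\CC}(p,q)$ are $7$, $5$, $3$ and $1$. We have $m\sim\idp^{\otimes t(m)}$, since any partition with top $m$ and bottom $\idp^{\otimes t(m)}$ is a pair partition. By Theorem \ref{ThmEquivalence}, the $u_{m}$ are irreducible of dimension $2$ and fall into four equivalence classes. A representation containing all of them has dimension at least $8$, whereas $u_{p}\otimes u_{q}$ has dimension $4$.
\end{proof}

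\subsection{Explicit vectors}

We view tensors as functions of variables in $\{1,\dots,N\}$. Let $p\in\Proj(k)$ and let $f$ be a function with one variable for each marked block of $p$. Define $\widehat{f}\in(\C^{N})^{\otimes k}$ as follows. On a labelling of the $k$ points which is constant on the blocks of $p$, it equals $f$ evaluated at the labels of the marked blocks. On any other labelling it is zero. By the definition of $\mathring{T}_{p}$, the space $E_{p}$ consists exactly of the vectors $\widehat{f}$.

A partition is \emph{noncrossing} if its blocks can be drawn between the two rows without meeting, and $\CC$ is noncrossing if all its elements are. A noncrossing projective partition obeys the following \emph{nesting rule}: a block with a point between two points of another block lies entirely between them and is unmarked. In particular, its marked blocks $B_{1},B_{2},\dots$ follow one another from left to right.

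\begin{lem}\label{LemVectors}
Assume that the sum of $f$ over any one of its variables is zero. Then $\widehat{f}\in K_{p}$ in each of the following cases:
\begin{enumerate}
\item The function $f$ vanishes whenever two variables are equal.
\item The category is noncrossing and $f$ vanishes whenever two consecutive variables are equal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $l\prec p$ in $\CC$. The equality $l=lp$ shows that the unmarked blocks of $p$ are unmarked blocks of $l$, and that the other blocks of $l$ are unions of marked blocks of $p$. Suppose first that some marked block of $p$ is an unmarked block of $l$. The vectors of $E_{l}$ do not depend on its label, and summing over this label gives $\widehat{f}\perp E_{l}$.

Otherwise, since $l\neq p$, two marked blocks $B_{i}$ and $B_{j}$ of $p$, with $i<j$, lie in one block of $l$. The vectors of $E_{l}$ are supported where the two labels agree, which settles (1). For (2), choose $j-i$ minimal and suppose that $j>i+1$. By minimality and the nesting rule, the block of $l$ containing $B_{i+1}$ lies between $B_{i}$ and $B_{j}$ and is unmarked. By minimality again it equals $B_{i+1}$, a case we have excluded. Hence $j=i+1$ and $\widehat{f}\perp E_{l}$.
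\end{proof}

Let $m\in X_{\CC}(p,q)$, so that $m$ is a mixing of $p$ and $q$. Take real functions $f,g,h$ with $\widehat{f}\in K_{p}$, $\widehat{g}\in K_{q}$ and $\widehat{h}\in K_{m}$. If $c$ is the number of unmarked blocks of $p\otimes q$, then
\begin{equation}\label{EqTriple}
\langle\widehat{f}\otimes\widehat{g},\widehat{h}\rangle=N^{c}\sum fgh,
\end{equation}
where the sum has one variable for each of the remaining blocks of $m$. The variable of a union occurs in $f$ and $g$, and also in $h$ if the union is marked. Every other variable occurs in $h$ and in exactly one of $f$ and $g$. To prove $v_{m}\neq 0$, it suffices to make \eqref{EqTriple} non-zero.

\subsection{Free quantum groups}

Simple tensors whose factors alternate between two basis vectors are a known tool for $O_{N}^{+}$, see for instance M. Brannan and B. Collins \cite{BC}. We use a variant built on the three ways of splitting four points into two pairs.

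\begin{prop}\label{PropFree}
Let $\CC$ be noncrossing and let $N\geq 4$. Then every $u_{p}$ is non-zero and irreducible, $v_{m}\simeq u_{m}$ for all $m\in X_{\CC}(p,q)$, and
\begin{equation*}
u_{p}\otimes u_{q}\simeq\bigoplus_{m\in Y(p,q)\cap\CC}u_{m}.
\end{equation*}
\end{prop}

\begin{proof}
Let $m\in X_{\CC}(p,q)$ have $j$ unions. By the nesting rule, they match the last $j$ marked blocks of $p$ with the first $j$ marked blocks of $q$ in a nested way, and only the outermost one can be marked. Let $f$, $g$ and $h$ be simple tensors whose factors alternate between the two vectors of the corresponding column:
\begin{equation*}
\begin{array}{c|c|c}
f & g & h \\ \hline
e_{1}-e_{2} & e_{1}-e_{3} & e_{1}-e_{4} \\
e_{3}-e_{4} & e_{2}-e_{4} & e_{2}-e_{3}
\end{array}
\end{equation*}
If there is a marked union, we arrange that its variable receives the upper vector in all three tensors. Lemma \ref{LemVectors}(2) applies to $f$, $g$ and $h$. The sum in \eqref{EqTriple} is a product with one factor for each variable. The supports of two vectors from different columns have exactly one common point, and so do the supports of the three upper vectors. Hence each factor is $\pm 1$ and $v_{m}\neq 0$.

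The vector $\widehat{f}$ shows that $u_{p}\neq 0$ for every $p$. Since $p_{\sigma}$ has a crossing unless $\sigma$ is the identity, $u_{p}$ is irreducible by \eqref{EqSym} and Proposition \ref{PropHom}. Theorem \ref{ThmFusion} now gives $v_{m}\simeq u_{m}$. Lastly, $t(p)+t(q)-t(m)$ equals $2j-1$ if there is a marked union and $2j$ otherwise, so $t(m)$ determines $m$. The $v_{m}$ are therefore pairwise inequivalent, and their sum is direct.
\end{proof}

\subsection{Large values of $N$}

\begin{prop}\label{PropLarge}
Let $\CC$ be any category of partitions. If $N>t(p)+t(q)$, then $v_{m}\neq 0$ for all $m\in X_{\CC}(p,q)$.
\end{prop}

\begin{proof}
Number the unions of $m$ from $1$ to $j$. There are $n=t(p)+t(q)-2j$ other variables in \eqref{EqTriple}, of which the first $d$, say, come from $p$. Since $N\geq 2j+n+1$, we can pick distinct standard basis vectors $\xi_{1},\dots,\xi_{j}$, $\eta_{0},\dots,\eta_{j}$, $\zeta_{1},\dots,\zeta_{n}$. Writing $\bigwedge_{s}w_{s}$ for $\sum_{\sigma}\operatorname{sgn}(\sigma)\bigotimes_{s}w_{\sigma(s)}$, we set
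\begin{align*}
f&=\bigotimes_{i=1}^{j}(\xi_{i}-\eta_{i})\otimes\bigwedge_{s=1}^{d}(\zeta_{s}-\eta_{0}),\\
g&=\bigotimes_{i=1}^{j}(\xi_{i}-\eta_{i})\otimes\bigwedge_{s=d+1}^{n}(\zeta_{s}-\eta_{0}),\\
h&=\bigotimes_{i\text{ marked}}(\xi_{i}-\eta_{i-1})\otimes\bigwedge_{s=1}^{n}(\zeta_{s}-\eta_{j}),
\end{align*}
where the factor with index $i$ is a function of the variable of the $i$-th union. In each line, the displayed factors involve disjoint sets of basis vectors and the last factor is antisymmetric. Thus Lemma \ref{LemVectors}(1) applies. In the sum in \eqref{EqTriple}, a marked union contributes a factor $1$ and an unmarked one a factor $2$. The other variables together contribute
\begin{equation*}
d!\,(n-d)!\,\det\big(\langle\zeta_{s}-\eta_{0},\zeta_{s'}-\eta_{j}\rangle\big)_{1\leq s,s'\leq n}.
\end{equation*}
The determinant is $1$ if $j>0$ and $n+1$ if $j=0$, so \eqref{EqTriple} is not zero.
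\end{proof}

\end{document}
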